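\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{SC}{Smith's conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{On existence of carrying simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study dissipative competitive maps and flows on the nonnegative orthant with a repelling origin. H.~L.~Smith conjectured in 1986 that, for a strongly competitive map, the repulsion basin of the origin and the global attractor have the same boundary, provided each nonzero periodic orbit has a contracting direction in its own face. This has been known only under an additional sublinearity hypothesis. We prove the conjecture, for $C^1$ maps, and show that Smith's condition is necessary and sufficient for the existence of an exponentially attracting carrying simplex. For autonomous differential equations we obtain a carrying simplex from a condition on the rest points alone, with neither sublinearity nor irreducibility.
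\end{abstract}
\maketitle

\section{Introduction}

This paper concerns $n$ competing species. Their densities form a point of the orthant $C:=[0,\infty)^n$, which moves either under iteration of a map $T$ or under the local flow $\{\phi_t\}$ of a system
\begin{equation*}
\dot x_i=F_i(x):=x_if_i(x),\qquad f\in C^1.\tag{E}
\end{equation*}

For $x\in C$ put $\supp x:=\{i:x_i>0\}$. For nonempty $I\subset\{1,\dots,n\}$ let
\[
C_I:=\{x\in C:\supp x\subset I\},\qquad C_I^\circ:=\{x\in C:\supp x=I\},
\]
and let $M^I$ be the principal $I\times I$ submatrix of a matrix $M$. The order $\le$ on vectors and matrices is entrywise. We write $x<y$ if $x\le y$ and $x\ne y$, and $x\ll y$ if $x_i<y_i$ for all $i$. Two points are \emph{related} if one is $\le$ the other, and a set is \emph{unordered} if no two distinct points of it are related. Put $[x,y]:=\{z:x\le z\le y\}$. A set $Y\subset C$ is \emph{order convex} if $[x,y]\subset Y$ for $x,y\in Y$, and \emph{lower} if $[0,y]\subset Y$ for $y\in Y$. Topological notions are relative to $C$. We use the maximum norm and its operator norm, and $\one:=(1,\dots,1)$.

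Throughout, $X$ is an open lower set (for instance $C$, or a box), and $T\colon X\to X$ satisfies the following.
\begin{itemize}
\item[(H1)] \emph{$T$ is a $C^1$ diffeomorphism onto an open lower set, and $\supp Tx=\supp x$ for all $x$.} We write $g:=T^{-1}$.
\item[(H2)] \emph{$T$ is competitive: $Dg\ge0$.}
\item[(H3)] \emph{$T$ is dissipative: a compact set $\Gamma=T(\Gamma)\subset X$ attracts every compact subset of $X$.}
\item[(H4)] \emph{The origin repels: $g^kz\to0$ as $k\to\infty$ for some $z\gg0$.}
\end{itemize}
We call $T$ \emph{strongly competitive} if all entries of $Dg(x)^I$ are positive whenever $x\in T(X)\cap C_I^\circ$. All these properties pass to the restriction of $T$ to a face $C_I$.

System (E) is \emph{competitive} if $\partial f_i/\partial x_j\le0$ for $i\ne j$. If it is also dissipative and its origin repels, then $T=\phi_1$ satisfies (H1)--(H4) with $X=C$. This map is strongly competitive when $Df(x)^I$ is irreducible for all $I$ and all $x\in C_I^\circ$ (see \cite[Chapters 3 and 4]{Sm95}). The same holds for period maps of time-periodic systems.

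Let $B:=\{x:g^kx\to0\}$ be the repulsion basin of the origin, and put
\[
\Sigma:=\Gamma\setminus B.
\]
The set $\Sigma$ attracts all nonzero orbits and meets each ray from the origin in a nonempty segment (Lemma~\ref{basic}). If each of these segments is a single point, we say that $\Sigma$ is a \emph{carrying simplex}. In that case $\Sigma=\partial B=\partial\Gamma$, and the long-time dynamics takes place on an $(n-1)$-dimensional cell.

The carrying simplex was introduced by M.~W.~Hirsch \cite{Hi88} and named by M.~L.~Zeeman \cite{Ze}. Its existence is the starting point of the smoothness theory of J.~Mierczy\'nski \cite{Mi99}. There it is quoted from \cite{Hi88} for systems in which $\partial f_i/\partial x_j<0$ everywhere for $i\neq j$, while $\partial f_i/\partial x_i<0$ is required only at the nonzero rest points. The proof in \cite{Hi88} has, however, a gap, found by Zeeman and acknowledged in \cite{Hi08}.

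For maps the question is older. If $p\in C_I^\circ$ is periodic with least period $d$, let $\mu(p)$ be the smallest modulus of an eigenvalue of $DT^d(p)^I$. H.~L.~Smith \cite{Sm86} considered strongly competitive $C^2$ maps of $C$, with conditions on the axes ensuring dissipativity, such that
\begin{equation*}
\mu(p)<1\quad\text{for every periodic point }p\ne0.\tag{P}
\end{equation*}
He showed that $\partial B$ and $\partial\Gamma$ are invariant topological simplices, each containing all nonzero periodic points. He left open whether they are the same.

\begin{SC}
For a strongly competitive map satisfying \textup{(P)} one has $\partial B=\partial\Gamma$.
\end{SC}

Y.~Wang and J.~Jiang \cite{WJ} obtained this conclusion under the further hypothesis
\begin{equation}\label{ratio}
\frac{T_ix}{T_iy}\ge\frac{x_i}{y_i}\quad(i\in I)\qquad\text{whenever } x,y\in C_I^\circ\text{ and }T_ix<T_iy\text{ for all }i\in I.
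\end{equation}
This is a form of sublinearity. For (E) it comes from assuming $\partial f_i/\partial x_j\le0$ everywhere and for all $i,j$, including $i=j$. It makes the ratios of related orbits monotone, and it excludes Allee effects. To our knowledge, all later existence theorems \cite{DWY,Hi08,RH,Hou20,Hou21,MB,BM} rest on a hypothesis of this kind, and the gap in \cite{Hi88} was filled only under such hypotheses. Hirsch \cite{Hi08} records Smith's conjecture as unproved, and we know of no later proof.

The obstacle is the one met in \cite{Mi99}: the inverse dynamics is not strongly monotone at the boundary of the orthant. The theorem of P.~Pol\'a\v{c}ik and I.~Tere\v{s}\v{c}\'ak \cite{PT} on typical convergence to cycles (for $C^1$ maps see \cite{WY}) controls backward orbits that stay away from the boundary. It does not prevent an open set of backward orbits from approaching, say, a heteroclinic cycle that passes through several faces.

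Here we prove Smith's conjecture, together with a converse. The main device is to measure the growth of $Dg^k$ only from a species that is most abundant at the initial time to one that is most abundant at the final time. This quantity is supermultiplicative, and it stays bounded away from zero at the boundary. For flows, a different argument dispenses with strong competition as well.

\section{Statement of main results}

We begin with two elementary lemmas. Their arguments are essentially those of \cite{Sm86,Hi88}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The map $g$ preserves the order. If $T$ is strongly competitive and $x<y$ in $T(X)$, then $(gx)_i<(gy)_i$ for all $i\in\supp y$.
\item The sets $T^kX$, $\Gamma$ and $B$ are lower, and $B$ is an open subset of $\Gamma$ that is also open in $C$.
\item The set $\Sigma$ is compact, invariant and order convex. It meets each ray from the origin in a nonempty segment, and it attracts each compact subset of $X\setminus\{0\}$.
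\end{enumerate}
\end{lemma}
\begin{proof}
For (1), integrate $Dg$ along the segment from $x$ to $y$. The segment lies in the lower set $T(X)$, and its inner points have the same support as $y$.

By (1) and induction, the sets $T^kX$ are lower. Hence so is $B$. A point whose backward orbit stays in a compact set $D\subset X$ lies in every $T^kD$, and therefore in $\Gamma$. This gives $B\subset\Gamma$. Applied to $D=\bigcup_{y\in\Gamma}[0,y]$, it shows that $\Gamma$ is lower. With $z$ as in (H4), the set $B=\bigcup_kT^k\{y\in C:y\ll z\}$ is open.

It follows that $\Sigma$ is compact, invariant and order convex. A ray $\{su:s\ge0\}$ meets $B$ for $s\in[0,s_0)$ and $\Gamma$ for $s\in[0,s_1]$, where $0<s_0\le s_1$. Finally, let $D\subset X\setminus\{0\}$ be compact, and suppose that $T^{k_j}x^j\to y\in B$ with $x^j\in D$ and $k_j\to\infty$. Choose $l$ with $g^ly\ll z$. Then $x^j\le g^{k_j-l}z$ for large $j$, so $x^j\to0$, which is impossible.
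\end{proof}

\begin{lemma}\label{simplex}
\begin{enumerate}
\item If $\Sigma\cap C_I$ has Lebesgue measure zero in $C_I$ for every $I$, then $\Sigma$ is a carrying simplex.
\item If $\Sigma$ is a carrying simplex, then $\Sigma=\partial B=\partial\Gamma$, and radial projection maps $\Sigma$ homeomorphically onto the standard simplex.
\item If in addition $T$ is strongly competitive, then $\Sigma$ is unordered, and for each $x\in X\setminus\{0\}$ there is $y\in\Sigma$ with $\norm{T^kx-T^ky}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x,sx\in\Sigma$ with $s>1$, then $[x,sx]\subset\Sigma$ has positive measure in $C_{\supp x}$.

(2) Both boundaries lie in $\Sigma$. Conversely, if $x\in\Sigma$, then $sx\in B$ for $0\le s<1$ and $sx\notin\Gamma$ for $s>1$. Radial projection is a continuous bijection of compact sets.

(3) If $x<y$ in $\Sigma$, Lemma~\ref{basic}(1) gives $gx\le s\,gy\le gy$ for some $s<1$. Then $s\,gy\in\Sigma$, a contradiction. Since $\Sigma$ is compact and unordered, for each $\epsilon>0$ there is $\eta(\epsilon)>0$ such that
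\begin{equation}\label{close}
y\in\Sigma,\quad y'\in C\text{ related to }y,\quad\dist(y',\Sigma)\le\eta(\epsilon)\quad\Longrightarrow\quad\norm{y-y'}\le\epsilon.
\end{equation}
Let $z^k$ be the point of $\Sigma$ on the ray through $T^kx$, and let $y$ be a limit point of the sequence $g^kz^k$. For $j\le k$ the points $T^jx$ and $T^jg^kz^k$ are related. Hence $T^jx$ and $T^jy$ are related for all $j$, and \eqref{close} applies.
\end{proof}

We say that $\Sigma$ is \emph{exponentially attracting} if there is $\gamma>0$ such that for each compact $D\subset X\setminus\{0\}$ one has $\sup_{x\in D}\dist(T^kx,\Sigma)=O(e^{-\gamma k})$. Our main result is the following.

\begin{TA}
Let $T$ be strongly competitive. Then $\Sigma$ is an exponentially attracting carrying simplex if and only if \textup{(P)} holds. In that case $\Sigma=\partial B=\partial\Gamma$, the set $\Sigma$ is unordered, and every nonzero orbit is asymptotic to an orbit in $\Sigma$. In particular, Smith's conjecture is true.
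\end{TA}

Condition (P) also characterizes the maps whose carrying simplex survives $C^1$ perturbations (Remark~\ref{robust}). When (P) fails, Theorem~\ref{typical} describes what fills $\Sigma$.

For flows no strong competition is needed. By the \emph{irreducible blocks} of a matrix we mean the diagonal blocks of its Frobenius normal form, those of size one included.

\begin{TB}
Let \textup{(E)} be competitive and dissipative, with a repelling origin. Assume the following.
\begin{itemize}
\item[(R)] For each $I$ and each rest point $p\in C_I^\circ$, every irreducible block of $DF(p)^I$ has an eigenvalue with negative real part.
\end{itemize}
Then $\Sigma$ is a carrying simplex.

If $Df(x)^I$ is irreducible for all $I$ and all $x\in C_I^\circ$, then \textup{(R)} is equivalent to \textup{(P)} for $\phi_1$, so that all of Theorem~A holds with \textup{(R)} in place of \textup{(P)}.
\end{TB}

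The off-diagonal entries of $-DF(p)$ are nonnegative, so the Perron eigenvalue of each of its irreducible blocks is at least as large as any diagonal entry of that block. Thus (R) holds if $(\partial f_i/\partial x_i)(p)<0$ for all $i\in\supp p$, and in the irreducible case one such $i$ is enough. In particular, Theorem~B proves the existence statement used in \cite[Prop.~1.1]{Mi99} under the assumptions made there, with repulsion of the origin understood as in (H4).

\section{Proof of Theorem A}

The first lemma says that an order-preserving map cannot stretch $\Sigma$ much on average. Slicing along increasing lines goes back to Hirsch \cite{Hi85}.

\begin{lemma}\label{length}
There is $c_0$ such that $\int_\Sigma\norm{Dh(x)}\,dx\le c_0$ for every map $h$ that is $C^1$ near $\Sigma$ and satisfies $Dh\ge0$ and $h(\Sigma)\subset\Sigma$.
\end{lemma}
\begin{proof}
By order convexity, a line parallel to $\one$ that meets $\Sigma$ does so in a segment $\{y+s\one:0\le s\le s_0\}$. Since $Dh\ge0$,
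\[
\int_0^{s_0}\norm{Dh(y+s\one)}\,ds\le\int_0^{s_0}\one^{\top}Dh(y+s\one)\one\,ds
=\sum_i\bigl(h_i(y+s_0\one)-h_i(y)\bigr).
\]
The right-hand side is at most $n\operatorname{diam}\Sigma$. Now apply Fubini's theorem.
\end{proof}

We shall twice use the standard convergence criterion for monotone maps:
\begin{itemize}
\item[(M)] \emph{If $h$ is an iterate of $g$, $x\in\Sigma$, and $h^kx$ is related to $h^lx$ for some $k<l$, then the limit set of $(h^jx)_{j\ge0}$ is a periodic orbit of $h$.}
\end{itemize}
Indeed, the sequence $(h^{k+j(l-k)}x)_{j\ge0}$ is monotone and bounded.

For the rest of this section $T$ is strongly competitive. An ergodic invariant probability measure $m$ on $\Sigma$ gives full mass to exactly one $C_I^\circ$. At points of $C_I$ the derivative $Dg$ preserves the linear span of $C_I$, so the blocks $Dg^k(x)^I$ form a cocycle. By the subadditive ergodic theorem, the limits
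\[
\Lambda(m):=\lim_{k\to\infty}\frac1k\int\log\norm{Dg^k(x)^I}\,dm=\lim_{k\to\infty}\frac1k\log\norm{Dg^k(x)^I}\quad(m\text{-a.e.})
\]
exist and agree. If $m$ is carried by the orbit of a point $p$ of least period $d$, then $\Lambda(m)=-d^{-1}\log\mu(p)$.

When the support of $m$ is a compact subset of $C_I^\circ$, the next result is in essence contained in \cite{PT,WY}. We need it for supports that reach the boundary.

\begin{proposition}\label{periodic}
If $\Lambda(m)\le0$, then $m$ is carried by the orbit of a periodic point $p$ with $\mu(p)\ge1$.
\end{proposition}
\begin{proof}
It suffices to show that $m$ is carried by a periodic orbit. Restricting to a face, we may assume that $I=\{1,\dots,n\}$. Let $S$ be the support of $m$. It is the limit set of the $g$-orbit of $m$-almost every point. If $S$ contains two points related by $\ll$, then so does such an orbit, and $S$ is a periodic orbit by (M). So assume that $S$ contains no such pair. For $n=1$ the set $S$ is then a point, so let $n\ge2$. We shall show that an iterate of $g$ contracts $S$ locally.

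Define a continuous function $\kappa\colon S\to[0,\frac12]$ by
\[
\kappa(x):=\frac{\min_{i,j}Dg(x)_{ij}}{n\max_{i,j}Dg(x)_{ij}}.
\]
It is positive $m$-almost everywhere. Fix $x\in S$ and $v\in\mathbb R^n$. The vector $u^k:=Dg^k(x)\one$ is $\gg0$, because $Dg^k(x)$ is nonnegative and invertible. Put $r^k_i:=(Dg^k(x)v)_i/u^k_i$. Then
\[
r_i^{k+1}=\sum_j\frac{Dg(g^kx)_{ij}\,u^k_j}{u_i^{k+1}}\,r^k_j
\]
is a convex combination of the $r^k_j$. If $u^k_j$ is a largest coordinate of $u^k$, the weight of $r^k_j$ is at least $\kappa(g^kx)$ for every $i$. Writing $\osc r:=\max_ir_i-\min_ir_i$, we obtain, as in the classical argument for Markov chains,
\begin{equation}\label{osc}
\osc r^N\le2\norm v\prod_{k=0}^{N-1}\bigl(1-\kappa(g^kx)\bigr).
\end{equation}
Put $\beta_N(x):=2\norm{Dg^N(x)}\prod_{k=0}^{N-1}(1-\kappa(g^kx))$. Then
\[
\frac1N\int\log\beta_N\,dm\longrightarrow\Lambda(m)+\int\log(1-\kappa)\,dm<0.
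\]
Fix $N$ and $\epsilon>0$ with $\int\log(\beta_N+\epsilon)\,dm<0$.

Now let $v=y-x$ with $x,y\in S$. Uniformly in $x$,
\[
g^Ny-g^Nx=Dg^N(x)v+o(\norm v)\qquad(v\to0).
\]
The left-hand side has a nonnegative coordinate and a nonpositive one, since $S$ contains no pair related by $\ll$. The coordinates of $u^N$ are bounded away from zero on $S$. Hence $\max_ir^N_i\ge-o(\norm v)$ and $\min_ir^N_i\le o(\norm v)$, so $\norm{r^N}\le\osc r^N+o(\norm v)$. Also $\norm{Dg^N(x)v}\le\norm{Dg^N(x)}\,\norm{r^N}$. By \eqref{osc}, there is $\delta>0$ such that
\begin{equation}\label{contract}
\norm{g^Ny-g^Nx}\le(\beta_N(x)+\epsilon)\norm{y-x}\qquad\text{for }x,y\in S,\ \norm{y-x}\le\delta.
\end{equation}

Birkhoff's theorem for $g^N$ gives a point $x\in S$ such that
\[
b_k:=\prod_{j=0}^{k-1}\bigl(\beta_N(g^{jN}x)+\epsilon\bigr)\longrightarrow0.
\]
Let $b:=\sup_{k\ge0}b_k\ge1$ and $U:=\{y\in S:\norm{y-x}\le\delta/b\}$. By \eqref{contract} and induction, $g^{kN}U$ lies within distance $b_k\delta/b$ of $g^{kN}x$. The sets $g^{kN}U$ thus have diameters tending to zero, and they all have the same measure $m(U)>0$. So $m$ has an atom. Being ergodic, it is carried by a periodic orbit.
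\end{proof}

We now introduce the main device. For $x\ne0$ let
\[
L(x):=\{i:x_i=\norm x\}
\]
be the set of most abundant species. For $x\in T^kX\setminus\{0\}$ put
\[
a_k(x):=\min\bigl\{\log Dg^k(x)_{ji}:i\in L(x),\ j\in L(g^kx)\bigr\}.
\]
These functions have three properties.
\begin{itemize}
\item[(i)] $a_k$ is finite, and $a_k\le\log\norm{Dg^k}$. Indeed, $L(x)$ and $L(g^kx)$ lie in $\supp x$, and the corresponding block of $Dg^k(x)$ is positive.
\item[(ii)] $a_k$ is lower semicontinuous, also at boundary points of $C$. Indeed, $L(y)\subset L(x)$ and $L(g^ky)\subset L(g^kx)$ for $y$ near $x$.
\item[(iii)] $a_{k+l}(x)\ge a_k(x)+a_l(g^kx)$. Indeed, for any $i'\in L(g^kx)$ we have $Dg^{k+l}(x)_{ji}\ge Dg^l(g^kx)_{ji'}\,Dg^k(x)_{i'i}$.
\end{itemize}
Since $\Sigma$ is compact and does not contain $0$, they give a constant $c$ with $|a_k|\le ck$ on $\Sigma$.

\begin{proposition}\label{expansion}
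Let $K\subset\Sigma$ be compact and invariant, and suppose that $\mu(p)<1$ for all periodic points $p\in K$. Then there are $N$ and $\beta>0$ such that $a_N\ge\beta$ in a neighbourhood of $K$.
\end{proposition}
\begin{proof}
Put $a:=\limsup_ka_k/k$. We first show that, for each ergodic measure $m$ on $K$,
\begin{equation}\label{positive}
a\ge\Lambda(m)>0\qquad m\text{-a.e.}
\end{equation}
The second inequality follows from Proposition~\ref{periodic}. For the first, let $m(C_I^\circ)=1$, and for $x\in K\cap C_I^\circ$ let $\theta(x)>0$ be the smallest entry of $Dg(x)^I$. Splitting off the first and last factors of $Dg^{k+2}(x)^I$ gives
\[
a_{k+2}(x)\ge\log\theta(g^{k+1}x)+\log\norm{Dg^k(gx)^I}+\log\theta(x).
\]
By recurrence, $\limsup_k\theta(g^kx)>0$ almost everywhere. This proves \eqref{positive}.

The rest follows the proof of the semi-uniform subadditive ergodic theorem \cite{Sch,Mo}. By (ii), it suffices to find $N$ with $a_N>0$ on $K$. Suppose that for each $k$ there is $x^k\in K$ with $a_k(x^k)\le0$. Let $m_k$ be the equidistribution on $x^k,gx^k,\dots,g^{k-1}x^k$, and let $m$ be a weak limit point of $(m_k)$. It is invariant.

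Fix $N$, and let $k\ge2N$. For each $0\le r<N$, cut the time interval of length $k$ into an initial piece of length $r$, blocks of length $N$, and a remainder shorter than $N$. Applying (iii) and summing over $r$, we get
\[
0\ge Na_k(x^k)\ge\sum_{j=0}^{k-1}a_N(g^jx^k)-3cN^2.
\]
Thus $\int a_N\,dm_k\le3cN^2/k$, and (ii) gives $\int a_N\,dm\le0$. As $N$ is arbitrary, the subadditive ergodic theorem, applied to $-a_k$, yields $\int a\,dm\le0$. By ergodic decomposition, this contradicts \eqref{positive}.
\end{proof}

Write $\alpha(x)$ for the limit set of $(g^kx)_{k\ge0}$. The next theorem does not assume (P).

\begin{theorem}\label{typical}
For Lebesgue-almost every $x\in\Sigma$, the set $\alpha(x)$ contains a periodic point $p$ with $\mu(p)\ge1$. If $x\gg0$ and $\alpha(x)$ contains a periodic point $p$ with $\mu(p)>1$, then $\alpha(x)$ is the orbit of $p$.
\end{theorem}
\begin{proof}
If $\alpha(x)$ contains no periodic point with $\mu\ge1$, Proposition~\ref{expansion} applies to $K=\alpha(x)$. Then $a_k(x)\to\infty$ by (iii), and so $\norm{Dg^k(x)}\to\infty$. On the other hand, Lemma~\ref{length} and Fatou's lemma give $\liminf_k\norm{Dg^k(x)}<\infty$ for almost every $x\in\Sigma$. This proves the first assertion.

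For the second, let $p\in C_I^\circ$ have least period $d$, and put $h:=g^d$. Let $w\in C_I^\circ$ be the Perron eigenvector of the block $Dh(p)^I$, so that $Dh(p)w=w/\mu(p)$. Replacing $x$ by an iterate, we may assume that $p$ lies in the limit set $\Omega$ of $(h^kx)$.

For small $\epsilon>0$ we have $h(p-\epsilon w)\ge p-\epsilon w$. The inequality $h^kx\ge p-\epsilon w$ holds for some $k$, hence for all larger $k$. So every point of $\Omega$ is $\ge p$. Suppose that $y\in\Omega$ and $y>p$. Then $(hy)_i>p_i$ for $i\in\supp y$, and $p_i=0$ for the other $i$. Since all $h^kx$ are $\gg0$, it follows that $h^kx\gg p$ for some $k$. Hence $h^lx\ll h^kx$ for some $l>k$. By (M), $\Omega$ is a periodic orbit of $h$. This is impossible, as $\Omega$ contains both $y$ and the fixed point $p$. Thus $\Omega=\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (P). By Theorem~\ref{typical}, applied in each face, every $\Sigma\cap C_I$ has measure zero in $C_I$. Lemma~\ref{simplex} now gives all the conclusions except the rate of attraction.

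To obtain the rate, use Proposition~\ref{expansion} to choose $N$, $\beta>0$ and $\epsilon>0$ such that $a_N$ is defined and at least $\beta$ within distance $\epsilon$ of $\Sigma$. Let $D\subset X\setminus\{0\}$ be compact. Choose $k_0$ such that $\dist(T^jx,\Sigma)\le\eta(\epsilon)$ for all $x\in D$ and $j\ge k_0$, with $\eta$ as in \eqref{close}. Fix $x\in D$ and $k\ge k_0+N$, and put $l:=\lfloor(k-k_0)/N\rfloor$. Write $T^kx=(1+\sigma)z$ with $z\in\Sigma$, and let $y(s):=(1+s\sigma)z$ for $0\le s\le1$.

For $j\le lN$, the point $g^jy(s)$ lies between the related points $g^jz\in\Sigma$ and $T^{k-j}x$. By \eqref{close}, it is within $\epsilon$ of $g^jz$. Hence $a_{lN}(y(s))\ge l\beta$. Since $L(y(s))=L(z)$, this gives $\one^\top Dg^{lN}(y(s))z\ge e^{l\beta}\norm z$. Integrating in $s$, we find
\[
n\epsilon\ge\bigl|\one^\top\bigl(g^{lN}y(1)-g^{lN}y(0)\bigr)\bigr|\ge e^{l\beta}|\sigma|\,\norm z=e^{l\beta}\norm{T^kx-z}.
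\]
So $\Sigma$ is exponentially attracting, with $\gamma=\beta/N$.

Conversely, let $\Sigma$ be a carrying simplex that attracts at the rate $\gamma$. Suppose that $p\in C_I^\circ$ has least period $d$ and $\mu(p)\ge1$. Then $p\in\Sigma$. Take $h=g^d$ and $w$ as in the preceding proof, and fix $\theta$ with $1<\theta<e^{\gamma d}$. There is $\epsilon_0>0$ such that $D:=[p,p+\epsilon_0w]\subset T^dX$ and
\[
p\le h(p+\epsilon w)\le p+\theta\epsilon w\qquad(0<\epsilon\le\epsilon_0).
\]
By induction, $x^k:=h^k(p+\theta^{-k}\epsilon_0w)$ is defined and lies in $D$. Every point of $C$ at distance less than $\theta^{-k}\epsilon_0\min_{i\in I}w_i$ from $T^{dk}x^k=p+\theta^{-k}\epsilon_0w$ is $>p$. Such a point is not in $\Sigma$, because $\Sigma$ is unordered. Hence $\dist(T^{dk}x^k,\Sigma)$ is not $O(e^{-\gamma dk})$, a contradiction.
\end{proof}

\section{Proof of Theorem B}

We first dispose of the second assertion. In the irreducible case, a rest point $p\in C_I^\circ$ satisfies $\mu(p)<1$ exactly when $DF(p)^I$ has an eigenvalue with negative real part. Let $p\in C_I^\circ$ be a point of least period $d$ for $\phi_1$ that is not a rest point. Then $F(p)$ is a nonzero fixed vector of the positive matrix $D\phi_{-d}(p)^I$. It cannot be a multiple of the Perron eigenvector, for then the orbit of $p$ would be strictly monotone. So the Perron eigenvalue exceeds $1$, and $\mu(p)<1$. Thus (R) is equivalent to (P).

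In the reducible case the $a_k$ need not be finite. The limit set dichotomy, on which Hirsch's convergence theorem \cite{Hi85} is based, also fails for such systems \cite{SW}. We argue instead with time averages.

The hypotheses of Theorem~B pass to faces. By Lemma~\ref{simplex}(1), it therefore suffices to prove that $\Sigma$ has Lebesgue measure zero. Suppose it does not, and let $\ell$ be normalized Lebesgue measure on $\Sigma$. Put $\psi_t:=\phi_{-t}$, $G:=-F$ and $b:=\max_\Sigma\norm{DF}$. The off-diagonal entries of $DG$ are nonnegative. So for $x\in\Sigma$ and $t\ge0$,
\begin{equation}\label{diag}
D\psi_t(x)\ge0,\qquad e^{-bt}\le D\psi_t(x)_{ii}\le e^{bt},\qquad D\psi_t(x)G(x)=G(\psi_tx).
\end{equation}
Define
\[
v(t,x):=\bigl(1+\max\nolimits_\Sigma\norm G\bigr)D\psi_t(x)\one\gg0.
\]
By \eqref{diag} and Lemma~\ref{length},
\begin{equation}\label{dominate}
|G_i(\psi_tx)|\le v_i(t,x),\qquad\sup_{t\ge0}\int_\Sigma\norm{v(t,x)}\,d\ell<\infty.
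\end{equation}

The closed set $Z:=\{(x,v)\in\Sigma\times C:|G_i(x)|\le v_i\text{ for all }i\}$ is forward invariant under the tangent flow $\Psi_t(x,v):=(\psi_tx,D\psi_t(x)v)$. For a function $u(s,x)$ write
\[
\langle u\rangle_t:=\frac1t\int_0^t\!\!\int_\Sigma u(s,x)\,d\ell\,ds.
\]
Let $\nu_t$ be the distribution of $(\psi_sx,v(s,x))\in Z$ under this averaging. By \eqref{dominate}, the family $(\nu_t)$ is tight. Each of its weak limit points as $t\to\infty$ is a $\Psi$-invariant probability measure on $Z$.

\begin{proposition}\label{rest}
If $\nu$ is a $\Psi$-invariant probability measure on $Z$, then $G(x)=0$ for $\nu$-almost every $(x,v)$. Consequently, $\langle\norm{G(\psi_sx)}\rangle_t\to0$.
\end{proposition}
\begin{proof}
On $Z$ define
\[
\rho(x,v):=\min\{r\ge0:G(x)\le rv\}\in[0,1],\qquad w(x,v):=\rho(x,v)v-G(x)\ge0.
\]
By \eqref{diag}, $\rho\circ\Psi_1\le\rho$. Invariance of $\nu$ forces equality almost everywhere. So $w\circ\Psi_1=D\psi_1(x)w$ almost everywhere. By \eqref{diag}, a positive coordinate of a nonnegative solution of the variational equation stays positive. Hence $\supp w\subset\supp(w\circ\Psi_1)$ almost everywhere, and invariance again forces equality.

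It follows that each set $Z_i:=\{\rho>0,\ v_i>0,\ w_i=0\}$ is $\Psi_1$-invariant up to a null set. For almost every point of $Z_i$ we have $(D\psi_1(x)w)_i=0$, and therefore $(D\psi_t(x)w)_i=0$ for $0\le t\le1$. This means that
\[
G_i(\psi_tx)=\rho(x,v)\,(D\psi_t(x)v)_i>0\qquad(0\le t\le1).
\]
So $(\psi_1x)_i>x_i$ almost everywhere on $Z_i$. Since the restriction of $\nu$ to $Z_i$ is $\Psi_1$-invariant, $\nu(Z_i)=0$.

By the minimality of $\rho$, the sets $Z_i$ cover $\{\rho>0\}$. Hence $G\le0$ almost everywhere. As $\int G\,d\nu=\int(\psi_1x-x)\,d\nu=0$, we conclude that $G=0$ almost everywhere. The last assertion follows by applying this to the limit points of $(\nu_t)$.
\end{proof}

Fix a weak limit point of $(\nu_t)$, and let $m$ be its projection to $\Sigma$. By Proposition~\ref{rest}, $m$ is carried by nonzero rest points. To reach a contradiction, consider
\[
W(t,x):=\sum_ix_i(t)\log v_i(t),\qquad\text{where }x(t):=\psi_tx,\quad v(t):=v(t,x).
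\]
The weights $x_i(t)$ play the part of the most abundant species in Section~3. Fix $\tau>0$, and put
\[
h_\tau(y):=\sum_iy_i\log D\psi_\tau(y)_{ii},\qquad\Delta_i(t):=x_i(t+\tau)-x_i(t).
\]
The function $h_\tau$ is continuous on $\Sigma$. Since $v_i(t+\tau)\ge D\psi_\tau(x(t))_{ii}\,v_i(t)$, we have
\begin{equation}\label{drift}
W(t+\tau,x)-W(t,x)\ge h_\tau(x(t))-\sum_i|\Delta_i(t)|\,|\log v_i(t+\tau)|.
\end{equation}

We claim that the average of the last sum tends to zero. By \eqref{dominate} and \eqref{diag},
\[
|\Delta_i(t)|\le\int_t^{t+\tau}v_i(s)\,ds\le\tau e^{b\tau}v_i(t+\tau).
\]
Together with the inequality $|\log u|\le u^{1/2}+u^{-1/2}$, this gives
\[
|\Delta_i(t)|\,|\log v_i(t+\tau)|\le|\Delta_i(t)|\,v_i(t+\tau)^{1/2}+\bigl(\tau e^{b\tau}|\Delta_i(t)|\bigr)^{1/2}.
\]
The $\Delta_i$ are bounded, and $\langle|\Delta_i|\rangle_t\to0$ by Proposition~\ref{rest}. The claim now follows from \eqref{dominate} and the Cauchy--Schwarz inequality.

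The average of the left-hand side of \eqref{drift} telescopes to
\[
\frac1t\int_t^{t+\tau}\!\!\int_\Sigma W\,d\ell\,ds-\frac1t\int_0^\tau\!\!\int_\Sigma W\,d\ell\,ds.
\]
Now $W$ is bounded on $[0,\tau]\times\Sigma$, and $W\le\sum_ix_i(t)v_i(t)$ everywhere. By \eqref{dominate}, the displayed expression has nonpositive upper limit as $t\to\infty$. We conclude that
\begin{equation}\label{final}
\int h_\tau\,dm\le0\qquad\text{for every }\tau>0.
\end{equation}

At a rest point $p\in C_I^\circ$ we have $D\psi_\tau(p)=e^{\tau DG(p)}$. A diagonal entry of this exponential depends only on the irreducible block of $DG(p)$ containing its index. The rows of $DG(p)$ with index outside $I$ vanish off the diagonal. So for $i\in I$ that block is an irreducible block of $DG(p)^I$. By (R), its Perron eigenvalue $\sigma_i(p)$ is positive. The Perron--Frobenius theorem now gives
\[
\lim_{\tau\to\infty}\frac{h_\tau(p)}\tau=\sum_{i\in I}p_i\sigma_i(p)>0.
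\]
By \eqref{diag}, $h_\tau/\tau$ is bounded on $\Sigma$, uniformly in $\tau$. Dominated convergence contradicts \eqref{final}, and Theorem~B is proved.\qed

\section{Discussion}

\begin{remark}\label{robust}
Condition (P) is also the exact condition for robust existence. Let $e_i$ be the coordinate vectors, and fix $q\gg0$. Let $\mathcal T$ be the class of strongly competitive maps of $X=C$ that satisfy (H1), (H2) and, for all $i$,
\[
(\partial T_i/\partial x_i)(0)>1,\qquad T_i(se_i)<s\quad\text{for }s\ge q_i.
\]
Such maps satisfy (H4). Since $g(T_i(x)e_i)\le x$, we have $T_i(x)\le T_i(x_ie_i)$, so they also satisfy (H3), with $\Gamma\subset\{x\ll q\}$. Give $\mathcal T$ the topology of $C^1$ convergence on $[0,q]$. Then \emph{$T\in\mathcal T$ satisfies \textup{(P)} if and only if all maps in some neighbourhood of $T$ have a carrying simplex.}

Suppose that $T$ satisfies (P), and that maps $T^{(j)}\to T$ have nonzero periodic orbits $O_j$ with $\mu\ge1$. There are $\theta>1$ and $\delta>0$ such that $T^{(j)}(s\one)\ge\theta s\one$ for $s\le\delta$ and large $j$. So $[0,\delta\one]$ lies in the repulsion basins of these maps and does not meet $O_j$. A subsequence of $(O_j)$ thus converges in the Hausdorff metric to a compact $T$-invariant set not containing $0$, which must lie in $\Sigma$. There $a_N>0$ for some $N$, by Proposition~\ref{expansion}. The argument for (ii) shows that $a_N$ is lower semicontinuous jointly in the point and the map. So along the subsequence, the function $a_N$ of $T^{(j)}$ is eventually positive on $O_j$. By (iii) this forces $\mu<1$ on $O_j$, a contradiction. Hence all maps near $T$ satisfy (P), and Theorem~A applies to them.

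Conversely, let $p\neq0$ be periodic with $\mu(p)\ge1$. Choose increasing diffeomorphisms $\chi_i$ of $[0,\infty)$ that are $C^1$-close to the identity and equal to it near $0$ and on $[q_i,\infty)$. Require that $\chi_i$ fix each positive $i$-th coordinate of a point in the orbit of $p$, with derivative $1+\epsilon$ there. The map $x\mapsto T(\chi_1(x_1),\dots,\chi_n(x_n))$ belongs to $\mathcal T$, and for it $\mu(p)>1$. A neighbourhood of $p$ in its face is then backward asymptotic to the orbit of $p$. It therefore lies in the set $\Sigma$ of the new map, which is thus not a carrying simplex.
\end{remark}

\begin{remark}
Condition (P) can often be checked without finding the periodic orbits. Consider the period map of a $1$-periodic strongly competitive system. Along a solution of period $d$, each species present has $\int_0^df_i\,dt=0$, and hence
\[
Dg^d(p)_{ii}\ge\exp\Bigl(-\int_0^dx_i\,\frac{\partial f_i}{\partial x_i}\,dt\Bigr).
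\]
So (P) holds if along each nonzero periodic solution this last integral is negative for at least one species.

For example, take the seasonal model with Allee effects
\[
\dot x_i=x_i\Bigl(r_i(t)+b_ix_i-x_i^2-\sum_{j\ne i}a_{ij}x_j\Bigr),
\]
where $b_i,a_{ij}>0$ and the $r_i$ are continuous and $1$-periodic. Denote time averages by bars, and assume that $\sum_{j\ne i}a_{ij}b_j<2\overline{r_i}$ for all $i$. The period map is strongly competitive and satisfies (H1)--(H4). It violates \eqref{ratio} on each axis near the origin.

Suppose that along some nonzero periodic solution none of the integrals is negative. Then $\overline{x_i^2}\le b_i\overline{x_i}/2$ for all $i$, and so $\overline{x_i}\le b_i/2$. For a species that is present, this gives
\[
0=\overline{f_i}\ge\overline{r_i}-\tfrac12\sum_{j\ne i}a_{ij}b_j>0,
\]
which is absurd. By Theorem~A, the period map has an exponentially attracting carrying simplex.
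\end{remark}

\begin{remark}
Two matters are not settled here. First, if $\mu\le1$ at all nonzero periodic points, with equality somewhere, the multipliers do not decide whether there is a slowly attracting carrying simplex. The equation $\dot x=x(1-x)^3$ has one, while $\dot x=x(1-x)^2(2-x)$ has $\Sigma=[1,2]$. Second, in the reducible case of Theorem~B we prove that $\Sigma$ is a carrying simplex attracting all compact subsets of $C\setminus\{0\}$, but we obtain neither a rate of attraction nor an asymptotic phase.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BM} S. Baigent and J. Mierczy\'nski, \emph{Time-periodic carrying simplex for a competitive system of Carath\'eodory ODEs}, J. Dynam. Differential Equations (2026), arXiv:2605.01287.
\bibitem{DWY} O. Diekmann, Y. Wang and P. Yan, \emph{Carrying simplices in discrete competitive systems and age-structured semelparous populations}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 37--52.
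\bibitem{Hi85} M. W. Hirsch, \emph{Systems of differential equations that are competitive or cooperative. II. Convergence almost everywhere}, SIAM J. Math. Anal. \textbf{16} (1985), 423--439.
\bibitem{Hi88} M. W. Hirsch, \emph{Systems of differential equations which are competitive or cooperative. III. Competing species}, Nonlinearity \textbf{1} (1988), 51--71.
\bibitem{Hi08} M. W. Hirsch, \emph{On existence and uniqueness of the carrying simplex for competitive dynamical systems}, J. Biol. Dyn. \textbf{2} (2008), 169--179, arXiv:0801.2171.
\bibitem{Hou20} Z. Hou, \emph{On existence and uniqueness of a carrying simplex in Kolmogorov differential systems}, Nonlinearity \textbf{33} (2020), 7067--7087.
\bibitem{Hou21} Z. Hou, \emph{On existence and uniqueness of a modified carrying simplex for discrete Kolmogorov systems}, J. Difference Equ. Appl. \textbf{27} (2021), 284--315.
\bibitem{Mi99} J. Mierczy\'nski, \emph{On smoothness of carrying simplices}, Proc. Amer. Math. Soc. \textbf{127} (1999), 543--551, arXiv:1708.05195.
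\bibitem{MB} J. Mierczy\'nski and S. Baigent, \emph{Existence of the carrying simplex for a retrotone map}, arXiv:2110.12991.
\bibitem{Mo} I. D. Morris, \emph{Mather sets for sequences of matrices and applications to the study of joint spectral radii}, Proc. London Math. Soc. \textbf{107} (2013), 121--150.
\bibitem{PT} P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak, \emph{Convergence to cycles as a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical systems}, Arch. Rational Mech. Anal. \textbf{116} (1992), 339--360.
\bibitem{RH} A. Ruiz-Herrera, \emph{Exclusion and dominance in discrete population models via the carrying simplex}, J. Difference Equ. Appl. \textbf{19} (2013), 96--113.
\bibitem{Sch} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations \textbf{148} (1998), 334--350.
\bibitem{Sm86} H. L. Smith, \emph{Periodic competitive differential equations and the discrete dynamics of competitive maps}, J. Differential Equations \textbf{64} (1986), 165--194.
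\bibitem{Sm95} H. L. Smith, \emph{Monotone Dynamical Systems}, Math. Surveys Monogr. \textbf{41}, Amer. Math. Soc., Providence, RI, 1995.
\bibitem{SW} E. D. Sontag and Y. Wang, \emph{A cooperative system which does not satisfy the limit set dichotomy}, J. Differential Equations \textbf{224} (2006), 373--384.
\bibitem{WJ} Y. Wang and J. Jiang, \emph{Uniqueness and attractivity of the carrying simplex for discrete-time competitive dynamical systems}, J. Differential Equations \textbf{186} (2002), 611--632.
\bibitem{WY} Y. Wang and J. Yao, \emph{Dynamics alternatives and generic convergence for $C^1$-smooth strongly monotone discrete dynamical systems}, J. Differential Equations \textbf{269} (2020), 9804--9818.
\bibitem{Ze} M. L. Zeeman, \emph{Hopf bifurcations in competitive three-dimensional Lotka--Volterra systems}, Dynam. Stability Systems \textbf{8} (1993), 189--217.
\end{thebibliography}
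\end{document}
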